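\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\SSS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Algebraic self-shrinkers]{Algebraic self-shrinkers with constant norm\\
of the second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

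\begin{document}

\begin{abstract}
Let \(X:M^n\to\RR^{n+1}\) be a complete self-shrinker whose second
fundamental form has constant squared norm \(S\). We show that if \(X(M)\)
is a real algebraic set, or is compact and is the real zero set of an entire
function, then it is a hyperplane or a product
\(\SSS^k(\sqrt k)\times\RR^{n-k}\), \(1\leq k\leq n\). This establishes the
conjecture of Cheng and Wei for these two classes in every dimension, with no
restriction on \(S\).
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Consider an immersion \(X:M^n\to\RR^{n+1}\) with local unit normal \(\xi\),
shape operator \(A=-d\xi\) and mean curvature \(H=\tr A\). It is a
self-shrinker when
\begin{equation}\label{eq:shrinker}
  H+\langle X,\xi\rangle=0.
\end{equation}
The hypersurfaces \(\sqrt{-2t}\,X\), \(t<0\), then move by mean curvature,
and such solutions describe the singularities of the flow
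\cite{Huisken,CM}. We write \(S=\tr A^2\).

We call a hyperplane through the origin, or a rotated copy of
\(\SSS^k(\sqrt k)\times\RR^{n-k}\) with \(1\leq k\leq n\), a
\emph{standard} self-shrinker. The first has \(S=0\) and the others have
\(S=1\). The following analogue of Chern's conjecture is due to Cheng and
Wei; see \cite{CWY}.

\begin{conjecture}\label{conj}
The image of a connected complete self-shrinker \(X:M^n\to\RR^{n+1}\) with
constant \(S\) is standard.
\end{conjecture}

The case \(n=2\) was settled by Ding--Xin \cite{DX} under polynomial volume
growth and by Cheng--Ogata \cite{CO} in general. The case \(n=3\) was
recently settled by Fu--Yang \cite{FY} and by Guan--Zhao \cite{GZ}. The
argument in \cite{FY} locates an outermost point, in a limiting sense, and
proves an inequality for the derivatives of \(A\) there which is specific to
dimension three.

For \(n\geq4\), the results known to us either confine \(S\) to a short
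interval or impose a second curvature condition. Cheng--Wei \cite{CW}
excluded \(1<S<10/7\) under polynomial volume growth, and Li--Zhao \cite{LZ}
treated proper embeddings with \(S<3/2\). Cheng--Li--Wei proved the
conjecture under a lower bound on the scalar curvature \cite{CLW1}, and also
when \(f_3=\tr A^3\) is constant and the volume growth is subexponential
\cite{CLW2}.

The standard self-shrinkers are algebraic, as are the isoparametric
hypersurfaces that appear in Chern's conjecture. It is therefore natural to
look for counterexamples among algebraic hypersurfaces. Our main result is
that there are none, in any dimension and of any degree.

\begin{theorem}\label{thm:main}
Let \(X:M^n\to\RR^{n+1}\) be a connected complete immersed self-shrinker with
constant \(S\). If \(X(M)\) is the set of real zeros of a polynomial, then
\(X(M)\) is standard.
\end{theorem}

In the compact case the polynomial can be replaced by any entire function.

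\begin{theorem}\label{thm:entire}
Let \(F\) be an entire function on \(\CC^{n+1}\) whose set of real zeros is
compact. If this set contains the image of a connected self-shrinker
\(X:M^n\to\RR^{n+1}\) with constant \(S\), complete or not, then
\(X(M)\subset\SSS^n(\sqrt n)\).
\end{theorem}

\begin{remark}
The immersion may have self-intersections, the complex zero set may have
arbitrary singularities, and no growth condition is placed on \(F\). These
theorems do not prove Conjecture~\ref{conj} in full, and they do not contain
the three-dimensional theorem of \cite{FY,GZ}. Every closed embedded
self-shrinker is the zero set of a real analytic function on \(\RR^{n+1}\).
Thus the closed embedded case of the conjecture would follow if ``entire''
could be weakened to ``real analytic on \(\RR^{n+1}\)'' in
Theorem~\ref{thm:entire}. We do not know how to do this.
\end{remark}

The proofs take place on the complexification \(V\subset\CC^{n+1}\) of
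\(X(M)\). Suppose that \(V\) is algebraic and that \(S\notin\{0,1\}\). We
first show that the normals of the cone \(C\) at infinity of \(V\) are null
vectors, so that \(C\) is ruled by null lines. Along these lines our two
curvature equations become ordinary differential equations. A focal point of
multiplicity \(m\) would give \(S(m+1)=m+1\), so there are no focal points.
Next we prove a maximum principle for the imaginary part of the position
vector. It has two consequences. The cone \(C\) has a set of real points of
dimension at least \(n-1\), and each of them is an asymptotic direction of
the real hypersurface. Translating to infinity in a suitable such direction
produces the product of \(\RR^{n-1}\) with a self-shrinking curve having the
same value of \(S\). This is impossible. For Theorem~\ref{thm:entire}, the
same maximum principle shows that \(V\) is algebraic.

Several ingredients are adapted from earlier work. The leading form of a
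defining polynomial has been used to study algebraic hypersurfaces of
constant mean curvature by Barbosa--do Carmo \cite{BC} and
Barreto--Fontenele--Hartmann \cite{BFH}. Sliding domains with
noncharacteristic boundary is the method of Holmgren's theorem, in the
complex form due to Zerner \cite{Zerner}. Proposition~\ref{prop:avoid} is a
complex version of the avoidance principle for mean curvature flow. The
reduction to a curve is modelled on dimension reduction \cite{White}, and we
recognize algebraic sets by Rudin's criterion \cite{Rudin}.

Section~\ref{sec:prelim} fixes notation and collects standard facts. The cone
at infinity is studied in Section~\ref{sec:cone}, and the maximum principle
in Section~\ref{sec:max}. Both theorems are deduced in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, \(N=n+1\). Self-shrinkers are real analytic by elliptic
regularity. When \(S\) is constant, the Simons identity \cite{CP} reads
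\begin{equation}\label{eq:Simons}
  |\nabla A|^2=S(S-1).
\end{equation}

\begin{lemma}\label{lem:standard}
Let \(X:M^n\to\RR^N\) be a connected self-shrinker with constant \(S\). If
\(n=1\) or \(S\in\{0,1\}\), then \(X(M)\) is an open part of a standard
self-shrinker. It is the whole of it if \(M\) is complete.
\end{lemma}

\begin{proof}
We have \(\nabla A=0\), trivially for \(n=1\) and by \eqref{eq:Simons}
otherwise. A hypersurface with parallel second fundamental form is a piece of
a hyperplane or of a product \(\SSS^k(r)\times\RR^{n-k}\) \cite{Lawson}.
Equation \eqref{eq:shrinker} determines its position and radius. A local
isometry from a complete manifold to a connected one is onto.
\end{proof}

For \(E\subset\RR^N\), let \(E_\infty\) be the set of all limits of sequences
\(\eps_jx_j\) with \(x_j\in E\) and \(\eps_j\downarrow0\).

\begin{lemma}\label{lem:ray}
Let \(X:M^n\to\RR^N\) be a complete, possibly disconnected, self-shrinker
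with constant \(S\), and let \(\omega\in X(M)_\infty\). Then
\(\dist(\omega/\eps,X(M))\leq\sqrt{nS}\) for every \(\eps>0\).
\end{lemma}

\begin{proof}
The function \(|X|\) does not increase along the flow of the tangent field
\(-X^\top\). Hence this flow exists for all \(s\geq0\). By
\eqref{eq:shrinker}, the image \(x(s)\) of a trajectory satisfies
\(x'=-x-H\xi\). Since \(|H|\leq\sqrt{nS}\), we get
\(|x(s)-e^{-s}x(0)|\leq\sqrt{nS}\). Thus
\(\dist(\theta x,X(M))\leq\sqrt{nS}\) for \(x\in X(M)\) and
\(0<\theta\leq1\). If \(\eps_jx_j\to\omega\), apply this to \(x=x_j\) and
\(\theta=\eps_j/\eps\), and let \(j\to\infty\).
\end{proof}

We extend \(\langle\cdot,\cdot\rangle\) to \(\CC^N\) as a complex
\emph{bilinear} form. The words orthogonal and orthonormal refer to this
form, and \(v\) is \emph{null} if \(\langle v,v\rangle=0\). The Hermitian
norm is \(\|\cdot\|\). A \emph{hypersurface} of \(\CC^N\) will mean a closed
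analytic subset \(V\) of pure codimension one, and we put
\(V_\RR=V\cap\RR^N\). See \cite{Chirka} and \cite{BCR} for the elementary
facts on analytic and real algebraic sets used below.

Near a regular point with nonnull normal, \(V\) has a holomorphic unit
normal, and \(A\), \(H\) and \(\tr A^2\) are defined as in the real case. For
the graph of a holomorphic function \(u(y)\), \(y\in\CC^n\), in orthonormal
coordinates, set
\[
  q=1+\langle Du,Du\rangle,\qquad
  \ell=\frac{\langle Du,Dq\rangle}{2q}.
\]
With \(\xi=q^{-1/2}(-Du,1)\) we have
\(A=q^{-1/2}(I-q^{-1}Du\otimes Du)D^2u\). Therefore
\begin{equation}\label{eq:graph}
  \sqrt q\,H=\Delta u-\ell,\qquad
  q\tr A^2=\tr(D^2u)^2-\frac{\langle Dq,Dq\rangle}{2q}+\ell^2.
\end{equation}

An irreducible hypersurface is \emph{isotropic} if its normal is null at
every regular point. We call an irreducible hypersurface \(V\) a
\emph{complex \(S\)-shrinker} if it is not isotropic and satisfies
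\eqref{eq:shrinker} and \(\tr A^2=S\) at its regular points with nonnull
normal. These points form a connected dense set, so it suffices to check the
equations on one open piece. In particular, an irreducible hypersurface that
contains a piece of a real self-shrinker with constant \(S\) is a complex
\(S\)-shrinker. If \(V\) is a complex \(S\)-shrinker and
\(\eps\in\CC\setminus\{0\}\), then \(\eps V\) satisfies
\begin{equation}\label{eq:scaled}
  H=-\eps^{-2}\langle x,\xi\rangle,\qquad \tr A^2=\eps^{-2}S.
\end{equation}

Let \(Y\) be isotropic, with a local nonzero holomorphic normal field
\(\eta\). Then \(\eta\) is tangent to \(Y\), and \(v\mapsto D_v\eta\) maps
\(TY\) to itself. On a graph we may take \(\eta=(-Du,1)\). Then \(q=0\), so
\(D^2u\,Du=0\), and this map is represented by \(-D^2u\). It therefore
descends to \(TY/\CC\eta\), where a different choice of \(\eta\) only
multiplies it by a nonzero factor. We say that \(Y\) is \emph{nilpotent} if
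it is isotropic and the induced map is nilpotent at every regular point. A
reducible hypersurface is nilpotent if all its components are. On a graph the
condition is
\begin{equation}\label{eq:nilpotent}
  q=0,\qquad (D^2u)^n=0,
\end{equation}
and again one open piece of each component suffices. Nilpotency is preserved
by translations and dilations, and \(Y\times\CC\) is nilpotent exactly when
\(Y\) is. For \(N\geq3\) the null cone \(\{\langle x,x\rangle=0\}\) is
irreducible. It is not nilpotent, since one can take \(\eta=x\).

We shall repeatedly use Puiseux's theorem with parameters.

\begin{lemma}\label{lem:Puiseux}
\textup{(a)} Let \(G(y,z,\eps)\) be a monic polynomial in \(z\) with
coefficients holomorphic near \((y_1,0)\in\CC^n\times\CC\). There are points
\(y_0\) arbitrarily close to \(y_1\), and an integer \(k\), such that all
roots of \(G\) are holomorphic functions of \((y,\eps^{1/k})\) near
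\((y_0,0)\).

\textup{(b)} Let \(G(x,\eps)\) be a polynomial on \(\CC^N\times\CC\) with
\(G(\cdot,0)\not\equiv0\), and let \(Y\) be a component of
\(\{G(\cdot,0)=0\}\). After a permutation of the coordinates, there is a
function \(u(y,\eps)\), holomorphic in \((y,\eps^{1/k})\) near some
\((y_0,0)\), such that \(G(y,u(y,\eps),\eps)=0\) and the graph of
\(u(\cdot,0)\) is a piece of \(Y\).
\end{lemma}

\begin{proof}
In (a) we may remove repeated factors. The discriminant then has the form
\(\eps^l\delta(y,\eps)\) with \(\delta(\cdot,0)\not\equiv0\). Choose \(y_0\)
with \(\delta(y_0,0)\neq0\). The roots form a finite unbranched covering of
the product of a polydisc and a punctured disc. They become single-valued in
\(\eps^{1/k}\) for some \(k\), and they extend to \(\eps=0\) because they are
bounded. For (b), apply the Weierstrass preparation theorem at a regular
point of \(Y\) lying on no other component, and use (a).
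\end{proof}

\section{The cone at infinity}\label{sec:cone}

Let \(V=\{P=0\}\), where \(P\) is an irreducible polynomial of degree \(d\)
with leading form \(P_d\). The \emph{cone at infinity} of \(V\) is
\(C=\{P_d=0\}\). We put
\[
  \widehat P(x,\eps)=\eps^dP(x/\eps).
\]
This homogeneous polynomial defines \(\eps V\) for \(\eps\neq0\) and \(C\)
for \(\eps=0\).

\begin{proposition}\label{prop:cone}
If \(V\) is an algebraic complex \(S\)-shrinker and \(S\notin\{0,1\}\), then
its cone at infinity is nilpotent.
\end{proposition}

\begin{proof}
Fix a component of \(C\), and let \(u(y,\eps)\) be given by
Lemma~\ref{lem:Puiseux}(b) for \(G=\widehat P\). We verify
\eqref{eq:nilpotent} for \(u(\cdot,0)\) in two steps.

\medskip
\noindent\textbf{Step 1. The limiting equations.}
Since \(V\) is not isotropic, \(q\not\equiv0\). After shrinking the domain of
\(y\), we can write \(q=\eps^\gamma\widehat q\), where \(\gamma\geq0\) is
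rational and \(\widehat q\) is a nowhere zero holomorphic function of
\((y,\eps^{1/k})\). Then
\[
  \ell=\frac{\langle Du,D\widehat q\rangle}{2\widehat q},\qquad
  \frac{\langle Dq,Dq\rangle}{2q}
  =\eps^\gamma\frac{\langle D\widehat q,D\widehat q\rangle}{2\widehat q}
\]
are holomorphic up to \(\eps=0\). Define
\[
  w=\eps^{-2}\bigl(\langle y,Du\rangle-u\bigr),\qquad v=\eps^{-2}q.
\]
By \eqref{eq:graph} and \eqref{eq:scaled},
\begin{equation}\label{eq:wv}
  w=\Delta u-\ell,\qquad
  Sv=\tr(D^2u)^2-\frac{\langle Dq,Dq\rangle}{2q}+\ell^2.
\end{equation}
As \(S\neq0\), both \(w\) and \(v\) are holomorphic up to \(\eps=0\). In
particular \(\gamma\geq2\), so the component is isotropic, and the middle
term in the second equation vanishes at \(\eps=0\).

The set \(\{\widehat P=0\}\) is a cone, so
\(\langle y,Du\rangle+\eps u_\eps=u\). Differentiating in \(y\) gives
\(\langle y,Dq\rangle=-\eps q_\eps\). Consequently
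\begin{equation}\label{eq:transport}
  \langle Du,Dw\rangle=\frac{\langle y,Dq\rangle}{2\eps^2}
  =-v-\frac12\eps v_\eps,\qquad
  \langle Du,Dv\rangle=2\ell v.
\end{equation}

From now on set \(\eps=0\), and note that \(\eps v_\eps\) vanishes there. Let
a prime denote the derivative along \(Du\), and put \(p_j=\tr(D^2u)^j\). From
\(q=0\) we get \(D^2u\,Du=0\) and \((D^2u)'=-(D^2u)^2\). Thus the integral
curves of \(Du\) are lines, and \(p_j'=-jp_{j+1}\). Equations \eqref{eq:wv}
and \eqref{eq:transport} give \(w=p_1-\ell\) and \(w'=-v\), and hence
\begin{equation}\label{eq:ODE}
  \ell'=v-p_2,\qquad v'=2\ell v,\qquad Sv=p_2+\ell^2.
\end{equation}
Differentiating the third equation and using the first two, we obtain
\((S-1)\ell v+\ell p_2+p_3=0\). That is,
\begin{equation}\label{eq:cubic}
  \frac{S-1}{S}\,\ell\,(\ell^2+p_2)+\ell p_2+p_3=0.
\end{equation}

\medskip
\noindent\textbf{Step 2. Focal points.}
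Let \(\mu_1,\dots,\mu_n\) be the eigenvalues of \(D^2u\) at a point \(y\). On
the line \(y+sDu(y)\) the Riccati equation gives
\[
  p_j(s)=\sum_i\Bigl(\frac{\mu_i}{1+s\mu_i}\Bigr)^j.
\]
These functions are rational, and the cubic \eqref{eq:cubic} has a nonzero
constant leading coefficient. Hence \(\ell\) and \(v\) are algebraic
functions of \(s\), and \eqref{eq:ODE} holds on all their branches.

Suppose that some eigenvalue \(\mu\) is nonzero. Let \(m\geq1\) be its
algebraic multiplicity and put \(\tau=s+1/\mu\). Then \(\tau^jp_j\to m\) as
\(\tau\to0\). By \eqref{eq:cubic}, \(\tau\ell\) satisfies a monic cubic
equation with coefficients holomorphic at \(\tau=0\). On any branch it is
therefore a Puiseux series in \(\tau\) with a finite limit \(c\). It follows
that \(\tau^2\ell'\to-c\). The first and third equations in \eqref{eq:ODE}
now give
\[
  \tau^2v\to m-c,\qquad S(m-c)=m+c^2.
\]
Since \(m+m^2>0\), we have \(c\neq m\). Thus \(v\) has a pole of order
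exactly two, and \(v'=2\ell v\) forces \(c=-1\). Then \(S(m+1)=m+1\),
contrary to \(S\neq1\). Hence every \(\mu_i\) is zero.
\end{proof}

\section{A maximum principle in the complex domain}\label{sec:max}

We will touch a complex hypersurface with real barriers. The contact may
occur at a singular point, and we handle this by averaging over the sheets
through that point. In this section \(C_n\) denotes constants depending only
on \(n\).

\begin{lemma}\label{lem:touch}
Let \(W\subset\CC^N\) be a hypersurface, and let \(\psi\) be a smooth real
function near \(p\in W\) such that \(\psi|_W\) has a local minimum at \(p\).
Write \(d\psi_p=\Re\langle\zeta,\cdot\rangle\), and assume that \(\zeta\) is
not null. Then no component of \(W\) through \(p\) is isotropic.

Suppose also that \(W=\eps V\) for a complex \(S\)-shrinker \(V\) and some
\(\eps\in\CC\setminus\{0\}\). Let \(e_1,\dots,e_n\) be an orthonormal basis
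of \(\zeta^\perp\), and let \(\Lambda\) be the maximum of
\(|\nabla^2\psi_p(v,v)|\) over all \(v=\sum y_ie_i\) with \(\|y\|=1\). Then
\begin{equation}\label{eq:touch}
  \Re\bigl(\eps^{-2}\langle\zeta,p\rangle\bigr)
  \leq\sum_i\nabla^2\psi_p(e_i,e_i),\qquad
  |\eps^{-2}S|\leq\frac{C_n\Lambda^2}{|\langle\zeta,\zeta\rangle|}.
\end{equation}
\end{lemma}

\begin{proof}
Write \(\zeta=\rho\nu\) with \(\rho\in\CC\) and \(\langle\nu,\nu\rangle=1\),
and use the coordinates \(x=p+\sum y_ie_i+z\nu\). Then
\begin{equation}\label{eq:Taylor}
  \psi-\psi(p)=\Re(\rho z)+Q(y)+O\bigl(|z|^2+|z|\,\|y\|+\|y\|^3\bigr),
\end{equation}
where \(Q(y)=\frac12\nabla^2\psi_p(\sum y_ie_i,\sum y_ie_i)\) is a real
quadratic form. In particular \(W\) does not contain the \(z\)-axis. So near
\(p\) it is the zero set of a Weierstrass polynomial
\[
  G(y,z)=z^m+c_1(y)z^{m-1}+\dots+c_m(y),\qquad c_j(0)=0.
\]

Fix \(y\). The roots of \(G(\tau y,\cdot)\) are Puiseux series in
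\(\tau\in\CC\). Suppose that one of them begins with \(\alpha\tau^\gamma\),
where \(\alpha\neq0\) and \(0<\gamma<2\). Let \(\tau\) tend to zero along a
ray, and on a branch, where \(\rho\alpha\tau^\gamma<0\). Then
\eqref{eq:Taylor} is negative, contrary to the minimality of \(p\). Hence the
roots have the form \(\tau^2U_j(y)+o(\tau^2)\), \(1\leq j\leq m\). Letting
\(\tau\to0\) along any ray in \eqref{eq:Taylor}, we find
\(\Re(\rho e^{2i\theta}U_j(y))+Q(e^{i\theta}y)\geq0\) for every real
\(\theta\). Therefore
\begin{equation}\label{eq:U}
  \Re(\rho U_j(y))+Q(y)\geq0,\qquad
  |\rho U_j(y)|\leq\tfrac12\Lambda\|y\|^2.
\end{equation}

It also follows that \(c_j\) vanishes to order at least \(2j\) at the origin.
Thus \(\tau^{-2m}G(\tau y,\tau^2z)\) is monic in \(z\), with coefficients
holomorphic in \((y,\tau)\). Its roots at \(\tau=0\) are the \(U_j(y)\), and
\[
  \Phi=\frac1m\sum_jU_j,\qquad \Psi=\frac1m\sum_jU_j^2
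\]
are homogeneous polynomials of degrees two and four. By
Lemma~\ref{lem:Puiseux}(a), on some open set of values of \(y\) the \(U_j\)
are holomorphic, and the corresponding sheets \(z=u_j\) of \(W\) satisfy
\[
  Du_j(\tau y)\to0,\qquad D^2u_j(\tau y)\to D^2U_j(y)\qquad(\tau\to0).
\]
So \(q\to1\) on every sheet. This proves the first assertion.

Now let \(W=\eps V\). Passing to the limit in \eqref{eq:scaled} gives
\[
  \Delta U_j=h:=-\eps^{-2}\langle p,\nu\rangle,\qquad
  \tr(D^2U_j)^2=\eps^{-2}S.
\]
Since \(h\) is constant, \(\Delta^2(U_j^2)=2h^2+4\tr(D^2U_j)^2\). Averaging
over \(j\), we obtain
\begin{equation}\label{eq:average}
  \Delta\Phi=h,\qquad \Delta^2\Psi=2h^2+4\eps^{-2}S.
\end{equation}
The values of \(\Phi\) at the \(n\) coordinate vectors add up to \(h/2\).
Averaging the first inequality in \eqref{eq:U} over \(j\), and summing over
these vectors, gives the first inequality in \eqref{eq:touch}. The second
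inequality in \eqref{eq:U} and Cauchy's estimates give
\(|h|\leq C_n\Lambda/|\rho|\) and
\(|\Delta^2\Psi|\leq C_n\Lambda^2/|\rho|^2\). Together with
\eqref{eq:average}, they complete the proof.
\end{proof}

In the rest of the paper we write points of \(\CC^N\) as \(x=a+ib\) with
\(a,b\in\RR^N\). Our barriers are of the following type.

\begin{lemma}\label{lem:barrier}
Let \(\psi=|b|-\phi(a)\), where \(\phi\) is smooth. Suppose that \(\psi|_W\)
has a local minimum at a point \(p\) of a hypersurface \(W\), with
\(b\neq0\). All quantities below are evaluated at \(p\).
\begin{enumerate}
\item[(i)] If \(|\nabla\phi|<1\), then no component of \(W\) through \(p\) is
isotropic.
\item[(ii)] If \(W=\eps V\) for a complex \(S\)-shrinker \(V\) and a real
\(\eps>0\), and if \(|\nabla\phi|\leq1/4\) and \(\nabla^2\phi\geq-\mu I\)
with \(\mu\geq0\), then
\[
  \eps^{-2}d\psi_p(p)\leq\frac{|\nabla\phi|^4}{|b|}+(n+1)\mu.
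\]
\item[(iii)] If \(W=\eps V\) for a complex \(S\)-shrinker \(V\) and a complex
\(\eps\) with \(|\eps|=1\), and if \(|\nabla\phi|\leq1/4\), then
\(|S|\leq C_n\bigl(|b|^{-1}+|\nabla^2\phi|\bigr)^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
Put \(\widehat b=b/|b|\). Then \(\zeta=-\nabla\phi-i\widehat b\), so
\(\Re\langle\zeta,\zeta\rangle=|\nabla\phi|^2-1\). Thus (i) follows from
Lemma~\ref{lem:touch}.

Assume \(|\nabla\phi|\leq1/4\). Write
\(\nabla\phi=\alpha\widehat b+\beta e\), where \(e\) is a real unit vector
orthogonal to \(b\). Choose \(e_1,\dots,e_{n-1}\) real, orthonormal, and
orthogonal to \(b\) and \(e\). Put
\[
  e_n=\frac{e+\vartheta\widehat b}{\sqrt{1+\vartheta^2}},\qquad
  \vartheta=\frac{i\beta}{1-i\alpha}.
\]
These vectors form an orthonormal basis of \(\zeta^\perp\). Since
\(|\vartheta|\leq|\nabla\phi|\leq1/4\), we have \(\|e_n\|^2\leq2\) and
\(|\Im(1+\vartheta^2)^{-1/2}|\leq|\nabla\phi|^2\). The Hessian of \(\psi\) is
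\[
  \nabla^2\psi(v,v)=\frac{|(\Im v)^\perp|^2}{|b|}-\nabla^2\phi(\Re v,\Re v),
\]
where \(\perp\) denotes the component orthogonal to \(b\). Hence
\(\sum_i\nabla^2\psi(e_i,e_i)\leq|\nabla\phi|^4/|b|+(n+1)\mu\) under the
hypothesis of (ii). Also \(\Lambda\leq2(|b|^{-1}+|\nabla^2\phi|)\) and
\(|\langle\zeta,\zeta\rangle|\geq15/16\). Now apply \eqref{eq:touch}.
\end{proof}

The first application says that complex points of a self-shrinker cannot
approach a real direction at infinity unless its real points do.

\begin{proposition}\label{prop:avoid}
Let \(V\) be a complex \(S\)-shrinker and let
\(\omega\in\RR^N\setminus(V_\RR)_\infty\). Then there is a neighborhood of
\(\omega\) in \(\CC^N\) which is disjoint from \(\eps V\) for all small
\(\eps>0\). In particular, if \(V\) is algebraic with cone at infinity \(C\),
then
\begin{equation}\label{eq:realcone}
  C_\RR\subset(V_\RR)_\infty.
\end{equation}
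\end{proposition}

\begin{proof}
Choose \(r,\eps_0>0\) such that \((n+2)\eps_0^2\leq r^2\) and such that
\(\eps V\) has no real point with \(|a-\omega|\leq2r\) when
\(0<\eps\leq\eps_0\). For these \(\eps\), put
\[
  g=r^2+(n+2)\eps^2-|a-\omega|^2,\qquad \phi=\delta g^2,\qquad
  K_\eps=\{g\geq0,\ |b|\leq\phi\}.
\]
The sets \(K_\eps\) are compact. Take \(\delta>0\) so small that
\(K_{\eps_0}\) is disjoint from \(\eps_0V\), and that
\[
  |\nabla\phi|\leq\tfrac14,\qquad 16\delta^2g|\nabla g|^4\leq1
\]
wherever \(g\geq0\). We claim that \(K_\eps\cap\eps V\) is empty for all
\(0<\eps\leq\eps_0\).

If not, there is a largest \(\eps<\eps_0\) for which this intersection
contains a point \(p\). This point is not real, so \(b\neq0\) and \(g>0\) at
\(p\). Put \(\psi(x,\eps)=|b|-\phi\). By the maximality of \(\eps\), we have
\(\psi(\eps'x/\eps,\eps')>0\) when \(x\in\eps V\) is near \(p\) and \(\eps'\)
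is slightly larger than \(\eps\). Hence \(\psi(\cdot,\eps)|_{\eps V}\) has a
local minimum at \(p\), with value zero. Differentiating in \(\eps'\) at
\(x=p\) gives \(\eps^{-1}d\psi_p(p)+\psi_\eps\geq0\). That is,
\[
  \eps^{-2}d\psi_p(p)\geq4(n+2)\delta g.
\]
On the other hand, \(\nabla^2\phi\geq-4\delta gI\), and at \(p\) we have
\(|\nabla\phi|^4/|b|=16\delta^3g^2|\nabla g|^4\leq\delta g\). So
Lemma~\ref{lem:barrier}(ii) gives
\[
  \eps^{-2}d\psi_p(p)\leq(4n+5)\delta g.
\]
This contradiction proves the claim. Every \(K_\eps\) contains
\(\{|a-\omega|<r/2,\ |b|<\delta r^4/2\}\), and the first assertion follows.

In the algebraic case, the polynomials \(\widehat P(\cdot,\eps)\) have no
zeros in this neighborhood and converge to \(P_d\not\equiv0\). By Hurwitz's
theorem, \(P_d(\omega)\neq0\).
\end{proof}

The second application concerns isotropic hypersurfaces.

\begin{lemma}\label{lem:isotropic}
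Let \(Y\subset\CC^N\) be a hypersurface all of whose components are
isotropic. If \(Y\) has no real point in the closed ball of radius \(r\)
about \(a_0\in\RR^N\), then it is disjoint from
\[
  \{|b|\leq\phi(a)\},\qquad \phi(a)=\frac{r^2-|a-a_0|^2}{4r}.
\]
\end{lemma}

\begin{proof}
Otherwise take the least \(\sigma\in[0,1]\) such that \(Y\) meets the compact
set \(\{|a-a_0|\leq r,\ |b|\leq\sigma\phi\}\). A point of contact is not
real, so \(\sigma>0\) and \(|a-a_0|<r\) there. It is a local minimum of
\(|b|-\sigma\phi\) on \(Y\), and \(|\nabla(\sigma\phi)|\leq1/2\). This
contradicts Lemma~\ref{lem:barrier}(i).
\end{proof}

\begin{proposition}\label{prop:dimension}
Let \(N\geq2\), and let \(C\subset\CC^N\) be the zero set of a nonconstant
homogeneous polynomial \(F\). If \(C\) is nilpotent, then
\(\dim C_\RR\geq N-2\).
\end{proposition}

\begin{proof}
We use induction on \(N\). The case \(N=2\) holds because \(0\in C\). Let
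\(N\geq3\).

We first show that \(C_\RR\neq\{0\}\). Otherwise \(|b|/|a|\) attains a
positive minimum \(\sigma\) on \(C\setminus\{0\}\). If \(\sigma<1\), then
\(|b|-\sigma|a|\) has a minimum on \(C\) at a point with \(a,b\neq0\),
contrary to Lemma~\ref{lem:barrier}(i). If \(\sigma\geq1\), then
\(\Re\langle x,x\rangle\leq0\) on \(C\). Since \(C\) is invariant under
multiplication by \(e^{i\theta}\), it is then the null cone, which is not
nilpotent.

Thus \(k=\dim C_\RR\geq1\). Choose \(\omega\neq0\) near which \(C_\RR\) is a
\(k\)-dimensional submanifold, and let \(T\) be its tangent space there. Let
\(F'\) be the lowest nonzero homogeneous part of \(x\mapsto F(\omega+x)\),
and let \(m\) be its degree. The polynomial
\[
  G(x,\eps)=\eps^{-m}F(\omega+\eps x)
\]
defines \((C-\omega)/\eps\) for \(\eps\neq0\), and \(C'=\{F'=0\}\) for
\(\eps=0\). By Lemma~\ref{lem:Puiseux}(b), the equations \eqref{eq:nilpotent}
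pass to the limit on a piece of every component of \(C'\). So \(C'\) is
nilpotent. Euler's identity for \(F\) gives \(\partial_\omega F'=0\). Hence
\(C'=C''\times\CC\omega\), where \(C''\) is a nilpotent cone in
\(\omega^\perp\cong\CC^{N-1}\). By induction,
\[
  \dim C'_\RR=1+\dim C''_\RR\geq N-2.
\]

It remains to show that \(C'_\RR\subset T\). Let \(a_0\in\RR^N\setminus T\).
For small \(\eps>0\), the hypersurfaces \((C-\omega)/\eps\) have no real
point in a fixed ball about \(a_0\). By Lemma~\ref{lem:isotropic}, they avoid
a fixed neighborhood of \(a_0\) in \(\CC^N\). Hurwitz's theorem gives
\(F'(a_0)\neq0\), as required.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

The preceding sections combine to give the following statement, which
underlies both theorems.

\begin{proposition}\label{prop:main}
Let \(n\geq2\), and let \(V\subset\CC^N\) be an algebraic complex
\(S\)-shrinker. Suppose that \(V_\RR\) is the union of a bounded set and the
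image of a complete self-shrinker \(X:M^n\to\RR^N\), where \(M\) may be
disconnected or empty. Then \(S\in\{0,1\}\).
\end{proposition}

\begin{proof}
Suppose that \(S\notin\{0,1\}\). Let \(P\), \(\widehat P\) and \(C\) be as in
Section~\ref{sec:cone}. Propositions~\ref{prop:cone} and \ref{prop:dimension}
give \(\dim C_\RR\geq n-1\geq1\), and \eqref{eq:realcone} gives
\(C_\RR\setminus\{0\}\subset X(M)_\infty\). In particular \(M\) is not empty.
As \(X(M)\subset V\), its second fundamental form has squared norm \(S\).

Choose an \((n-1)\)-dimensional submanifold
\(\Gamma\subset C_\RR\setminus\{0\}\). The order of vanishing of
\(\widehat P\) at \((\omega,0)\) is upper semicontinuous in \(\omega\). After
shrinking \(\Gamma\), we may therefore assume that it has a constant value
\(m\) for \(\omega\in\Gamma\). Fix \(\omega\in\Gamma\) and put
\(T=T_\omega\Gamma\). Let \(R(x,\eps)\) be the homogeneous part of degree
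\(m\) of \(\widehat P(\omega+x,\eps)\). All derivatives of \(\widehat P\) of
order \(m-1\) vanish on \(\Gamma\times\{0\}\). Differentiating them along
\(\Gamma\) shows that \(\partial_vR=0\) for \(v\in T\).

The polynomial
\[
  G(x,\eps)=\eps^{-m}\widehat P(\omega+\eps x,\eps)
           =\eps^{d-m}P(x+\omega/\eps)
\]
defines \(V-\omega/\eps\) for \(\eps\neq0\), and
\(G(x,0)=R(x,1)\not\equiv0\). Put \(W=\{G(\cdot,0)=0\}\). Every component of
\(W\) is invariant under translations by \(T\).

By Lemma~\ref{lem:ray}, the hypersurfaces \(X(M)-\omega/\eps\) meet a fixed
ball for all \(\eps>0\). They are complete and have \(|A|^2=S\). So each of
them contains, through a point of this ball, a graph over a tangent disc of
fixed radius with a fixed \(C^2\) bound. Along a sequence
\(\eps\downarrow0\), these graphs converge to a \(C^1\) hypersurface
contained in \(W_\RR\). Thus some component \(Y\) of \(W\) has
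\(\dim Y_\RR=n\). It contains a piece of a real analytic hypersurface of
\(\RR^N\), and so it is not isotropic.

We claim that \(Y\) is a complex \(S\)-shrinker. Let \(u(y,\eps)\) be given
by Lemma~\ref{lem:Puiseux}(b) for \(G\) and \(Y\). Shrink its domain so that
\(q\neq0\). For \(\eps\neq0\), the graph of \(u(\cdot,\eps)\) satisfies
\begin{equation}\label{eq:translate}
  \tr A^2=S,\qquad
  H+\langle x,\xi\rangle=-\eps^{-1}\langle\omega,\xi\rangle.
\end{equation}
For fixed \(y\), the curve \(\eps\mapsto(y,u(y,\eps))+\omega/\eps\) lies in
\(V\). Taking the normal component of its velocity gives
\[
  \eps^{-1}\langle\omega,\xi\rangle=q^{-1/2}\eps u_\eps.
\]
This tends to zero with \(\eps\), because \(u\) is holomorphic in
\(\eps^{1/k}\). Letting \(\eps\to0\) in \eqref{eq:translate} proves the
claim.

A real piece of \(Y\) is therefore a self-shrinker with the same constant
\(S\). By translation invariance, it is locally the product of an open part
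of \(T\) with an arc in the plane \(T^\perp\). This arc is a self-shrinker
with squared curvature \(S\). Lemma~\ref{lem:standard} gives \(S\in\{0,1\}\),
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:standard}, we may assume \(n\geq2\), and it suffices to
show that \(S\in\{0,1\}\). Since \(M\) is connected and \(X\) is analytic,
one irreducible complex factor of the given polynomial vanishes on all of
\(X(M)\). Its zero set \(V\) is a complex \(S\)-shrinker with
\(V_\RR=X(M)\). Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
By Lemma~\ref{lem:standard}, it suffices to consider \(n\geq2\) and to show
that \(S\in\{0,1\}\). Indeed, \(F\) then vanishes on an open part of a
standard self-shrinker, hence on all of it, and only the sphere is compact.

Assume \(S\neq0\). Let \(V\) be an irreducible component of \(\{F=0\}\)
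containing an open piece of \(X(M)\). It is a complex \(S\)-shrinker and
\(V_\RR\) is compact. By Proposition~\ref{prop:main}, we only have to prove
that \(V\) is algebraic. Put
\[
  \Omega(\delta,R)=\{a+ib:\ |a|\geq R,\ |b|\leq\delta|a|\}.
\]
Call \(\theta\in\RR\) \emph{good} if \(e^{i\theta}V\) is disjoint from
\(\Omega(\delta,R)\) for some \(\delta,R>0\). Applying
Proposition~\ref{prop:avoid} at each point of the real unit sphere, and using
compactness, we see that \(0\) is good.

We next show that a good \(\theta\) is good with \(\delta=1/16\). Let
\(\delta\) and \(R\) be as in the definition. For \(a_0\in\RR^N\) with
\(s=|a_0|\geq2R\), put
\[
  \phi(a)=\frac{s^2/4-|a-a_0|^2}{4s},\qquad |a-a_0|\leq s/2.
\]
Then \(|\nabla\phi|\leq1/4\), \(\nabla^2\phi=-I/(2s)\) and
\(\phi(a_0)=s/16\). Suppose that \(e^{i\theta}V\) meets \(\{|b|\leq\phi\}\).
Take the least \(\sigma\in[0,1]\) for which it meets
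\(\{|a-a_0|\leq s/2,\ |b|\leq\sigma\phi\}\). At a point of contact we have
\(|a|\geq s/2\geq R\), and so \(|b|>\delta s/2\). This point is therefore a
local minimum of \(|b|-\sigma\phi\) on \(e^{i\theta}V\).
Lemma~\ref{lem:barrier}(iii) gives
\[
  S\leq C_n(1+\delta^{-1})^2s^{-2},
\]
which fails for large \(s\). Hence \(e^{i\theta}V\) is disjoint from
\(\Omega(1/16,R')\) for some \(R'\).

For \(|\theta'|\leq1/64\) we have
\(e^{i\theta'}\Omega(1/64,2R')\subset\Omega(1/16,R')\). Thus all angles
within \(1/64\) of a good one are good, with \(\delta=1/64\) and a common
radius. After finitely many steps we obtain \(R''\) such that
\(e^{i\theta}V\cap\Omega(1/64,R'')\) is empty for every \(\theta\). Given
\((y,z)\in V\subset\CC^n\times\CC\), choose \(\theta\) with
\(e^{i\theta}z\geq0\). It follows that
\[
  |z|\leq64\|y\|+R''.
\]
The projection \(V\to\CC^n\) is therefore proper, so it is a finite branched
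covering. The elementary symmetric functions of the values of \(z\) on its
fibers are entire and have polynomial growth. By Liouville's theorem they are
polynomials. Hence \(V\) is algebraic, and the proof is complete.
\end{proof}

\begin{remark}
Suppose that \(P\) is a real polynomial and \(\nabla P\neq0\) at all its real
zeros. Then any connected open piece of \(\{P=0\}\cap\RR^N\) which is a
self-shrinker with constant \(S\) is part of a standard one. Indeed, the
irreducible factor of \(P\) vanishing on this piece may be taken real. Its
real zero set is a properly embedded hypersurface, and by analytic
continuation every component of it is a self-shrinker with the same \(S\).
Now use Proposition~\ref{prop:main} and Lemma~\ref{lem:standard}.
\end{remark}

\end{document}
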